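\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{\Large\bf Finite Modular Symmetries and Their Fixed Points:\\
All Triplet Alignments and New Predictive Examples of Lepton Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the modulus sits at a fixed point of the modular group, a triplet of modular forms can point in a direction that involves no free coupling. Such alignments have so far been tabulated one flavour group at a time and at low weight. We determine them for every finite modular group, congruence or not, and for every integer weight. They are eigenvectors singled out by the residual symmetry, apart from three orbits in each class of triplets, which we obtain in closed form. For the infinite series containing $S_4$, $\Delta(96)$ and $\Delta(150)$ these exceptional alignments are $(2^s,1,1)$ with $s$ rational, and the only other cases are $A_4$, $A_5$ and $PSL(2,7)$. We then turn to the seesaw with two right-handed neutrinos. The Littlest Modular Seesaw CSD$(1+\sqrt6)$ is the member $s=-1/2$ of an infinite family CSD$(1+\sqrt3\,2^{-s})$. The noncongruence group $\Delta(150)$ gives a three-parameter model which predicts $\sin^2\theta_{12}=0.305$, $\sin^2\theta_{23}=0.489$ and $\delta_{CP}=1.19\pi$, all within the $1\sigma$ ranges of a December 2026 global fit. A second $\Delta(150)$ model lies in the upper octant.
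\end{abstract}

\section{Introduction}

The Standard Model does not explain why two lepton mixing angles are large and the third is small. The data that a theory of flavour must meet are now precise. JUNO finds $\sin^2\theta_{12}=0.3036\pm0.0064$~\cite{JUNO}, and global fits favour normal mass ordering at almost $4\sigma$~\cite{Bari,Valencia}.

Modular symmetry addresses this problem by making the Yukawa couplings modular forms of a modulus $\tau$~\cite{Feruglio}. At a fixed point a residual subgroup survives and constrains the direction of each modular multiplet~\cite{NPPT4,NPT,NPPT5,Stab}. Ding, King, Liu and Lu~\cite{DKLL} listed the triplet alignments at all fixed points for $S_4$ and $A_4$ up to weight 6. They used them as the Dirac columns of a seesaw with two right-handed neutrinos and found three viable models with three real parameters each. One of these is constrained sequential dominance~\cite{King13,King15} with the special value CSD$(1+\sqrt6)$. It has since been realised with multiple modular symmetries~\cite{LMS} and on orbifolds~\cite{Orb}.

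The programme has continued group by group. Shang, Lu, Ding and King~\cite{Shang} scanned $S_4'$ and $A_5$, and found no further viable cases for several other small groups. Hao, Yan, Liu and Li~\cite{Hao} scanned $\Delta(96)$, using the two lowest weights in each triplet. Both works find viable models beyond TM1 mixing. There are, however, infinitely many finite modular groups, and each has infinitely many weights. Hypergeometric series for general triplets are known~\cite{LD}, but their values at the fixed points have been worked out only in individual cases.

In this paper we complete the list of alignments. We call the triplets of a given weight and representation \emph{rigid} at a point if their values there span a line, so that no coupling can change the direction. We find all rigid fixed point alignments for all finite modular groups and all integer weights. The answer is given in section~\ref{sec:allweights} and table~\ref{tab:main}. We then use it to extend CSD$(1+\sqrt6)$ to an infinite family, and to construct two models based on $\Delta(150)$. To our knowledge these are the first Littlest Modular Seesaws based on a noncongruence group.

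We rely on the structure theory of vector-valued modular forms~\cite{MM,Marks1}, which Liu and Ding brought into flavour physics~\cite{LD}. The three-dimensional representations with finite image were analysed by Marks~\cite{Marks2}, and the forms of the imprimitive ones by Franc and Mason~\cite{FM}. We also use the classical modular functions of the Fermat curves~\cite{Rohrlich} and Klein's invariants at levels 5 and 7~\cite{Klein,Elkies}. The new results are the complete list of alignments and the lepton models.

Section~\ref{sec:forms} reviews modular triplets and constructs them for the $\Delta(6n^2)$ series. Section~\ref{sec:fixed} derives the alignments at arbitrary weight. Section~\ref{sec:models} presents the new examples of lepton mixing. Section~\ref{sec:sporadic} treats the remaining groups $A_4$, $A_5$ and $PSL(2,7)$, and section~\ref{sec:concl} concludes. The group theory is collected in Appendix~\ref{app}.

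\section{\label{sec:forms}Modular symmetry and modular form triplets}

The modular group $\Gamma=SL(2,\mathbb Z)$ is generated by
\begin{equation}
S=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\end{equation}
A modular multiplet of integer weight $k$ in the representation $\rho$ is holomorphic in the upper half plane, bounded as $\tau\to i\infty$, and satisfies
\begin{equation}
\label{eq:def}Y(\gamma\tau)=(c\tau+d)^k\rho(\gamma)Y(\tau),\qquad \gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma\,.
\end{equation}
As in~\cite{LD}, $\rho$ may be any unitary representation with finite image, and this image is the finite modular group. By a triplet we always mean an irreducible three-dimensional representation. We write $q=e^{2\pi i\tau}$, $\omega=e^{2\pi i/3}$ and $\varphi=(1+\sqrt5)/2$.

The singlets of $\Gamma$ are the twelve powers $\chi^p$ of the character $\chi(S)=i$, $\chi(T)=e^{i\pi/6}$. The function $\eta^{2p}$, with $\eta$ the Dedekind function, has weight $p$ and character $\chi^p$, and it has no zeros in the upper half plane. A bounded holomorphic singlet of weight zero is constant, because its twelfth power is a bounded modular function.

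We say that the triplets $\rho\otimes\chi^p$ form a \emph{class}. They share the same projective image. If the lepton doublets form a triplet, changing the singlet assignment of a right-handed neutrino moves its Yukawa multiplet within one class. Appendix~\ref{app} shows that the classes are the following.
\begin{itemize}
\item One class for each rational $0<s<1$. If $s$ has denominator $n$, the projective image is $Z_n^2\rtimes S_3$. This group is $\Delta(6n^2)$ when $3\nmid n$, and we refer to the whole family as the $\Delta(6n^2)$ series.
\item One class with projective image $A_4$, two with $A_5$, and two with $PSL(2,7)$.
\end{itemize}

\subsection{Modular forms of lowest weight}

Let $\rho(T)$ have eigenvalues $e^{2\pi ir_j}$ with $0\le r_j<1$, and let $D=q\,d/dq-kE_2/12$ be the modular derivative at weight $k$. We use the following known result~\cite{MM,Marks1,LD}. There is a triplet $F$ of weight
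\begin{equation}
\label{eq:k0}k_0=4(r_1+r_2+r_3)-2
\end{equation}
such that every modular triplet in $\rho$ can be written uniquely as
\begin{equation}
\label{eq:module}Y=g_0F+g_1DF+g_2D^2F\,,\qquad g_j\in\mathbb C[E_4,E_6]\,.
\end{equation}
The Wronskian of $F$ has weight $12\sum r_j$ and vanishes at least as $q^{\sum r_j}$. Hence
\begin{equation}
\label{eq:wron}\det(F,DF,D^2F)=C\,\eta^{24(r_1+r_2+r_3)}
\end{equation}
for a constant $C$. Irreducibility makes the components of $F$ linearly independent, so $C\ne0$. In the $T$-diagonal basis, $C$ is the Vandermonde determinant of the $r_j$ times the coefficients of $q^{r_j}$ in the three components. Therefore the $r_j$ are distinct and these coefficients are nonzero.

It is convenient to use the \emph{normalised form} $W=\eta^{-2k_0}F$. It has weight zero, points in the same direction as $F$, and has exponents
\begin{equation}
e_j=r_j-k_0/12\,,\qquad e_1+e_2+e_3=\tfrac12\,.
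\end{equation}
Multiplying $\rho$ by $\chi^p$ shifts all the $r_j$ by $p/12$ modulo 1. If $e_1<e_2<e_3$ occurs in a class, the only triples that can occur in that class are thus
\begin{equation}
\label{eq:triples}(e_1,e_2,e_3),\qquad \left(e_1+\tfrac23,e_2-\tfrac13,e_3-\tfrac13\right),\qquad \left(e_1+\tfrac13,e_2+\tfrac13,e_3-\tfrac23\right).
\end{equation}
The triple fixes the representation carried by $W$, and $F$ is unique up to scale. Consequently \emph{a class has at most three normalised forms}.

They can be recognised as follows. Suppose that $W\neq0$ is holomorphic in the upper half plane and transforms with weight zero in a triplet. Suppose also that its $T$-diagonal components lie in $q^{e_j}\mathbb C[[q]]$, where
\begin{equation}
\label{eq:crit}e_1+e_2+e_3=\tfrac12\,,\qquad 0\le e_j+\tfrac p{12}<1\quad\text{for some integer }p\text{ and all }j\,.
\end{equation}
Then $\eta^{2p}W$ is a modular triplet of weight $p$, and Eq.~\eqref{eq:k0} gives $k_0=p$. So $W$ is a normalised form. A suitable $p$ exists whenever the $e_j$ differ by at most $11/12$.

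We shall also need the dual form
\begin{equation}
\label{eq:dual}W^\vee=\eta^{-4}\,W\times DW\,.
\end{equation}
It has weight zero, belongs to the complex conjugate class, and has exponents $\frac13-e_j$. These add up to $\frac12$, and $W^\vee\ne0$ by Eq.~\eqref{eq:wron}. It is therefore a normalised form whenever the $e_j$ differ by at most $11/12$.

\subsection{Modular forms of the $\Delta(6n^2)$ series}

The Weber functions are~\cite{Weber}
\begin{equation}
\ff=q^{-\frac1{48}}\prod_{m\ge1}(1+q^{m-\frac12}),\quad
\ff_1=q^{-\frac1{48}}\prod_{m\ge1}(1-q^{m-\frac12}),\quad
\ff_2=\sqrt2\,q^{\frac1{24}}\prod_{m\ge1}(1+q^{m})\,.
\end{equation}
They satisfy $\ff^8=\ff_1^8+\ff_2^8$. The transformation $S$ fixes $\ff$ and exchanges $\ff_1$ with $\ff_2$. The three functions have no zeros and are positive on the imaginary axis, so their real powers are well defined and transform under $S$ in the same way. For rational $s\notin\mathbb Z$ we set
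\begin{equation}
\label{eq:Ws}W_s=\left(\ff^{8s},\ \ff_1^{8s},\ \ff_2^{8s}\right)^T.
\end{equation}
Reading the action of $T$ from the products, we find $W_s(\gamma\tau)=\sigma_s(\gamma)W_s(\tau)$ with
\begin{equation}
\label{eq:sigma}\sigma_s(S)=\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix},\qquad
\sigma_s(T)=e^{-i\pi s/3}\begin{pmatrix}0&1&0\\1&0&0\\0&0&e^{i\pi s}\end{pmatrix}.
\end{equation}
The $T$-diagonal components $\ff^{8s}+\ff_1^{8s}$, $\ff^{8s}-\ff_1^{8s}$ and $\ff_2^{8s}$ have exponents
\begin{equation}
\label{eq:expo}-\frac s6\,,\qquad \frac12-\frac s6\,,\qquad \frac s3\,.
\end{equation}
These satisfy Eq.~\eqref{eq:crit} with $p=4$ for all $-1<s<2$. Thus $\eta^8W_s$ is a triplet of weight 4, the lowest in its representation.

Moreover, $\diag(-1,1,1)W_{s\pm1}$ transforms in $\sigma_s\otimes\chi^{\pm4}$. For $0<s<1$ we have therefore found all three normalised forms of the class,
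\begin{equation}
\label{eq:three}W_s\,,\qquad \diag(-1,1,1)W_{s-1}\,,\qquad \diag(-1,1,1)W_{s+1}\,.
\end{equation}
The kernel of the projective representation is the Fermat group of degree $n$, which is a congruence subgroup only when $n$ divides 8~\cite{PS}.

\section{\label{sec:fixed}Fixed points and residual modular symmetry}

Every fixed point has the form $\gamma\tau_0$, where $\tau_0$ is $\tau_S=i$, $\tau_{ST}=\omega$ or $\tau_T=i\infty$, and $Y(\gamma\tau_0)\propto\rho(\gamma)Y(\tau_0)$~\cite{DKLL}. It is enough to work at these three points and then take orbits under the finite group.

\subsection{\label{sec:allweights}Alignments at arbitrary weight}

By Eq.~\eqref{eq:module}, the nonzero triplets have weight $k=k_0+2m$ with $m\ge0$. They are spanned by
\begin{equation}
\label{eq:mono}E_4^aE_6^b\,D^jF\,,\qquad 2a+3b+j=m\,,\quad j=0,1,2\,.
\end{equation}
By Eq.~\eqref{eq:wron}, $F$, $DF$ and $D^2F$ form a basis of $\mathbb C^3$ at every point of the upper half plane. At a fixed point each of them is an eigenvector of the stabiliser, with eigenvalue the inverse of its automorphy factor.

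\begin{itemize}
\item $\tau_{ST}=\omega$

Here $E_4=0$ and $E_6\neq0$. Exactly one term of Eq.~\eqref{eq:mono} survives, namely that with $a=0$ and $j\equiv m \pmod 3$. Every weight is rigid. The automorphy factor $\omega^{2k}$ takes three different values for $j=0,1,2$. So $\rho(ST)$ is non-degenerate, and the alignment runs through its three eigenvectors as $m$ increases.

\item $\tau_S=i$

Here $E_6=0$ and $E_4\ne0$, so only terms with $b=0$ survive. The automorphy factor is $(-i)^k$. Hence $F(i)$ and $D^2F(i)$ span a two-dimensional eigenspace of $\rho(S)$, and $DF(i)$ is the non-degenerate eigenvector. For odd $m$ the only surviving term is along $DF(i)$, and the weight is rigid. For even $m\ge2$ both $j=0$ and $j=2$ survive. The values then fill the degenerate eigenspace, and the weight is not rigid. For $m=0$ the weight is rigid, with direction $F(i)$.

\item $\tau_T=i\infty$

The value must be invariant under $\rho(T)$, so it vanishes unless some $r_j$ is zero. In that case the invariant vectors form a line, since the $r_j$ are distinct, and $F(i\infty)\ne0$. We also have $DF(i\infty)=-k_0F(i\infty)/12\ne0$, since a triplet of weight zero would be constant. Multiplying by $E_4$ and $E_6$ shows that every weight is rigid.
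\end{itemize}

We arrive at the main result. \emph{For any class of triplets, the rigid alignments at all fixed points and all weights are precisely the group orbits of}
\begin{enumerate}
\item[(i)] \emph{the three eigenvectors of $\rho(ST)$,}
\item[(ii)] \emph{the non-degenerate eigenvector of $\rho(S)$,}
\item[(iii)] \emph{the eigenvectors of $\rho(T)$ whose eigenvalue is a twelfth root of unity,}
\item[(iv)] \emph{the values at $\tau=i$ of the normalised forms, which are listed in table~\ref{tab:main}.}
\end{enumerate}
The condition in (iii) says that the eigenvalue equals 1 for some member of the class. The vectors (i)--(iii) follow from the residual symmetry alone. The vectors (iv) lie in a degenerate eigenspace, and it is holomorphy that fixes them. We derive the first row of table~\ref{tab:main} next, and the other rows in section~\ref{sec:sporadic}.

\begin{table}[t]
\centering\small
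\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}\hline\hline
Class & \multicolumn{3}{c|}{Lowest weight alignments on the orbit of $\tau_S$}\\\hline
$Z_n^2\rtimes S_3$, $0<s<1$ & $(2^s,1,1)$ & $(-2^{s-1},1,1)$ & $(-2^{s+1},1,1)$\\\hline
$A_4$ & $(1,i,0)$ & $(1,i\omega,0)$ & $(1,i\omega^2,0)$\\\hline
$A_5$, $\mathbf3$ & $(1,i,0)$ & $(\varphi+3,\,i(2\varphi+3),\,0)$ & $(2\varphi+3,\,i(\varphi+3),\,0)$\\\hline
$A_5$, $\mathbf3'$ & $(1,i,0)$ & $(\varphi^4,i,0)$ & $(1,i\varphi^4,0)$\\\hline
$PSL(2,7)$, $\mathbf3$ & $(1,t,0)$ & $(2t^3+3\bar\alpha t,\,-2-3\bar\alpha t^2,\,0)$ & $(28t^2+\beta,\,-28t-\beta t^3,\,0)$\\\hline
$PSL(2,7)$, $\bar{\mathbf3}$ & $(t,-1,0)$ & $(2+3\bar\alpha t^2,\,2t^3+3\bar\alpha t,\,0)$ & $(28t+\beta t^3,\,28t^2+\beta,\,0)$\\\hline\hline
\end{tabular}
\caption{\label{tab:main}One representative of each orbit of type (iv), for every class of triplets. The first row is in the basis of Eq.~\eqref{eq:sigma}, and the other bases are given in section~\ref{sec:sporadic}. Here $\alpha^2+\alpha+2=0$, $\beta=2-3\alpha$ and $t^4+3\alpha t^2+1=0$.}
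\end{table}

\subsection{Alignments of the $\Delta(6n^2)$ series}

At $\tau=i$ we have $\ff_1=\ff_2$, and so $\ff^8=2\ff_1^8$. All three values are positive. Therefore
\begin{equation}
\label{eq:Wi}W_s(i)\propto(2^s,1,1)^T\,,\qquad DW_s(i)\propto(0,1,-1)^T\,.
\end{equation}
Together with Eq.~\eqref{eq:three}, this gives the first row of table~\ref{tab:main}. The eigenvectors of $\sigma_s(ST)$ are
\begin{equation}
\label{eq:vl}v_l=\left(1,\ \omega^le^{i\pi s/3},\ \omega^{-l}e^{-i\pi s/3}\right)^T,\qquad l=0,1,2\,,
\end{equation}
with eigenvalues $\omega^l$. Since $W_s$ has weight zero, $W_s(\omega)\propto v_0$. By Eq.~\eqref{eq:expo}, the cusp contributes an alignment only if $4s$ is an integer. The orbits are easily generated, because
\begin{equation}
\label{eq:diag}\sigma_s(T^2)\propto\diag(1,1,e^{2\pi is})\,,\qquad \sigma_s(ST^2S)\propto\diag(1,e^{2\pi is},1)\,.
\end{equation}
In particular, the components can be multiplied by arbitrary $n$-th roots of unity.

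The earlier results provide checks. In the $T$-diagonal basis, Eq.~\eqref{eq:Wi} becomes $(2^s+1,\,2^s-1,\,\sqrt2)$. For $s=\frac12,-\frac12,\frac32$ this reproduces, up to signs and ordering, the lowest triplets of weight $1,2,3$ in table~1 of~\cite{Shang}. Comparison of exponents shows that the six lowest weight triplets of $\Delta(96)$ in~\cite{Hao} correspond to $s=\pm\frac12,\pm\frac14,\frac34,\frac54$.

\section{\label{sec:models}New Predictive Examples of Lepton Mixing}

We adopt the tri-direct modular framework of~\cite{DKLL}, with
\begin{align}
\nonumber\mathcal W={}&-E^cY_e(\tau_e)LH_d-y_{\rm atm}LY_{\rm atm}(\tau_{\rm atm})N^c_{\rm atm}H_u-y_{\rm sol}LY_{\rm sol}(\tau_{\rm sol})N^c_{\rm sol}H_u\\
&-\tfrac12M_{\rm atm}N^c_{\rm atm}N^c_{\rm atm}-\tfrac12M_{\rm sol}N^c_{\rm sol}N^c_{\rm sol}\,.
\end{align}
The doublets $L$ form a triplet and the right-handed neutrinos are singlets. The three moduli are assumed to sit at fixed points, and the K\"ahler potential is minimal. The residual symmetry $G_e$ at $\tau_e$ determines the charged lepton mass basis, up to the ordering of the flavours. Let $a$ and $b$ be the directions of $Y_{\rm atm}$ and $Y_{\rm sol}$ in this basis. Up to an overall phase, the seesaw formula gives
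\begin{equation}
\label{eq:mnu}m_\nu=m_a\,aa^T+m_se^{i\xi}\,bb^T\,.
\end{equation}
If both columns are rigid, only the three real parameters $m_a$, $m_s$ and $\xi$ remain. Section~\ref{sec:allweights} lists all the columns that can appear in such a model.

\subsection{$G_e=Z_3^{ST}$ and an infinite family of Littlest Seesaws}

Let $s=h/n$ be in lowest terms, with $-1<s<2$, $n\equiv2\pmod4$ and $3\nmid n$. We take $\tau_e=\omega$, so that the flavour basis consists of the vectors $v_l$ in Eq.~\eqref{eq:vl}. Assign the electron to $v_l$, and rephase the coordinates so that $v_l=(1,1,1)^T$. The flavour basis is then $(1,\omega^j,\omega^{-j})^T$ with $j=0,1,2$, and Eq.~\eqref{eq:Wi} becomes
\begin{equation}
W_s(i)\propto(2^s,z,\bar z)^T\,,\qquad DW_s(i)\propto(0,z,-\bar z)^T\,,\qquad z=\omega^{-l}e^{-i\pi s/3}\,.
\end{equation}
Since $h$ is odd, $z^n=-\omega^{-ln-(h+3)/2}$. Since $3\nmid n$, we can choose $l$ so that $z^n=-1$. We also have $i^n=-1$. Thus $z^2$ and $z/i$ are $n$-th roots of unity. By Eq.~\eqref{eq:diag} there are points $\tau_{\rm atm}$ and $\tau_{\rm sol}$ on the orbit of $i$ at which
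\begin{equation}
DW_s(\tau_{\rm atm})\propto(0,1,-1)^T\,,\qquad W_s(\tau_{\rm sol})\propto(2^s,i,-i)^T\,.
\end{equation}
The flavour components of these vectors are proportional to $\sin(2\pi j/3)$ and $2^s+2\sin(2\pi j/3)$ respectively. Taking $Y_{\rm atm}=\eta^8DW_s$ and $Y_{\rm sol}=\eta^8W_s$, we obtain
\begin{equation}
\label{eq:CSD}a\propto\begin{pmatrix}0\\1\\-1\end{pmatrix},\qquad b\propto\begin{pmatrix}1\\n_*\\2-n_*\end{pmatrix},\qquad n_*=1+\sqrt3\;2^{-s}\,.
\end{equation}
This is CSD$(n_*)$. For $s=-1/2$ the group is $S_4$ and we recover $n_*=1+\sqrt6$~\cite{DKLL}. The next group is $\Delta(600)$, for which $s=-3/10$ gives CSD$(3.13)$ and $s=-1/10$ gives CSD$(2.86)$.

Taking $n$ to be twice a large prime shows that the values of $n_*$ are dense in the interval $(1+\sqrt3/4,\,1+2\sqrt3)\approx(1.43,\,4.46)$. Modular symmetry therefore fixes $n_*$ only once the representation has been chosen. All these models have TM1 mixing and predict $\sin^2\theta_{12}\approx0.318$. This value now lies outside the $2\sigma$ ranges of~\cite{Bari,Valencia}, so we turn to a different residual symmetry.

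\subsection{$G_e=Z_{10}^T$ and $\Delta(150)$}

We take $n=5$ and $\tau_e=i\infty$, and consider two cases: case I with $s=3/5$, and case II with $s=6/5$. Let $\epsilon=-1$ in case I and $\epsilon=+1$ in case II. We order the $T$-diagonal components of $W_s$ as
\begin{equation}
\label{eq:flav}(e,\mu,\tau):\qquad\left(\frac{\epsilon\,\ff^{8s}-\ff_1^{8s}}{\sqrt2},\ \ \frac{\epsilon\,\ff^{8s}+\ff_1^{8s}}{\sqrt2},\ \ \ff_2^{8s}\right).
\end{equation}

A suitable assignment of the fields is as follows. We choose $L$ and a neutral $N^c_{\rm sol}$ so that $Y_{\rm sol}=\eta^8W_s$, in the representation $\rho=\sigma_s\otimes\chi^4$. We give $N^c_{\rm atm}$ weight $-3$ and character $\chi^{-9}$. Its mass is then proportional to $\eta^{12}$. The cross term $N^c_{\rm atm}N^c_{\rm sol}$ is forbidden, because singlets with character $\chi^9$ start at weight 9. The coupling $Y_{\rm atm}$ has weight 7 in $\rho\otimes\chi^9$, for which $k_0=5$, so it is unique and nonzero at $\omega$. The function $\eta^{-14}Y_{\rm atm}$ has weight zero in $\sigma_s\otimes\chi^{-6}$, and $\chi^6(ST)=1$. Hence $Y_{\rm atm}$ is parallel to $W_s$ on the orbit of $\omega$.

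Since all triplets of these classes vanish at the cusp, we take $E^c$ to be the triplet conjugate to $L$. Then $Y_e$ is a matrix in the representation $R=\rho\otimes\bar\rho$, and we give it weight 4. For any $T$-diagonal matrix $y$, the Eisenstein series $\sum(c\tau+d)^{-4}R(\gamma)^{-1}y$ over $\gamma\in\langle-1,T\rangle\backslash\Gamma$ converges absolutely and tends to $y$ at $i\infty$. The three charged lepton masses are thus free parameters.

In both cases we choose
\begin{equation}
\tau_{\rm atm}=T^2ST^{-2}S\,\tau_{ST}=\frac{15+i\sqrt3}{6}\,.
\end{equation}
Eqs.~\eqref{eq:vl} and \eqref{eq:diag} give $W_s(\tau_{\rm atm})\propto(1,e^{-5\pi is/3},e^{5\pi is/3})^T\propto(\epsilon,1,1)^T$. For the solar modulus we choose
\begin{equation}
\begin{aligned}
\text{Case I:}&\quad\tau_{\rm sol}=T^2ST\tau_S=\tfrac{3+i}2\,,&\quad W_s(\tau_{\rm sol})&\propto(1,\,e^{i\pi s},\,2^se^{2\pi is})^T\,,\\
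\text{Case II:}&\quad\tau_{\rm sol}=T^2\tau_S=2+i\,,&\quad W_s(\tau_{\rm sol})&\propto(2^s,\,1,\,e^{2\pi is})^T\,.
\end{aligned}
\end{equation}
Put $x=2^s$ and $\zeta=e^{2\pi i/5}$. Up to the phase of the electron field, the columns in the basis of Eq.~\eqref{eq:flav} are
\begin{equation}
\label{eq:cols}a=\begin{pmatrix}0\\\sqrt2\\1\end{pmatrix},\qquad
b_{\rm I}=\begin{pmatrix}\sqrt2\sin\frac\pi5\\\sqrt2\cos\frac\pi5\\x\zeta\end{pmatrix},\qquad
b_{\rm II}=\begin{pmatrix}x-1\\x+1\\\sqrt2\,\zeta\end{pmatrix}.
\end{equation}

These models can be solved exactly. We assume normal ordering, so $m_1=0$. Use the orthonormal basis $\hat e=(1,0,0)^T$, $\hat a=a/\sqrt3$, $\hat n=(0,-1,\sqrt2)^T/\sqrt3$, and write $b=b_e\hat e+b_a\hat a+b_n\hat n$. Rephasing the electron field, we may give $b_e$ the phase of $b_n$. Then
\begin{equation}
b\propto\cos\kappa\,\hat a+e^{i\psi_b}\sin\kappa\,\hat u\,,\qquad\hat u=\sqrt{1-P}\,\hat e+\sqrt P\,\hat n\,,
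\end{equation}
where
\begin{equation}
P=\frac{|b_n|^2}{|b_e|^2+|b_n|^2}\,,\qquad\tan^2\kappa=\frac{|b_e|^2+|b_n|^2}{|b_a|^2}\,,\qquad\psi_b=\arg\frac{b_n}{b_a}\,.
\end{equation}
The massless state is $\sqrt P\,\hat e-\sqrt{1-P}\,\hat n$. The first column of the mixing matrix is therefore fixed,
\begin{equation}
\label{eq:sumrule}|U_{e1}|^2=\cos^2\theta_{12}\cos^2\theta_{13}=P\,,\qquad|U_{\tau1}|^2=2|U_{\mu1}|^2=\tfrac23(1-P)\,,
\end{equation}
and Eq.~\eqref{eq:cols} gives
\begin{equation}
\begin{aligned}
P_{\rm I}&=\frac{4x^2-2x+1+\varphi}{4x^2-2x+10-2\varphi}\approx0.67916\,,\\
P_{\rm II}&=\frac{(x+1)^2-2(x+1)/\varphi+4}{(x+1)^2-2(x+1)/\varphi+4+3(x-1)^2}\approx0.68134\,.
\end{aligned}
\end{equation}

For the other predictions, write $m_\nu=m_2\nu_2\nu_2^T+m_3\nu_3\nu_3^T$, where $\nu_i$ is the complex conjugate of the $i$-th column of $U$. Up to a phase,
\begin{equation}
\label{eq:nu3}\nu_3=\cos\theta\,\hat a+e^{i\psi}\sin\theta\,\hat u\,,\qquad\sin^2\theta=\frac{\sin^2\theta_{13}}{1-P}\,.
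\end{equation}
Let $M$ be the $2\times2$ matrix whose columns are the components of $a$ and $b$ along $\nu_2$ and $\nu_3$. Eq.~\eqref{eq:mnu} holds for some values of its parameters if and only if $M^T\diag(m_2,m_3)^{-1}M$ is diagonal, which is the orthogonality condition of Casas and Ibarra~\cite{CI}. Explicitly, it reads $a_2b_2/m_2+a_3b_3/m_3=0$. The phase of this relation fixes the Majorana phase. Its modulus gives
\begin{equation}
\label{eq:tan}\tan\theta\,\tan\theta'=\frac{m_2}{m_3}\,,
\end{equation}
where $\cos\theta'=|\nu_3^\dagger b|/|b|$. Evaluating this overlap, we find
\begin{equation}
\label{eq:psi}\cos2\theta'=\cos2\theta\cos2\kappa+\sin2\theta\sin2\kappa\cos(\psi-\psi_b)\,.
\end{equation}
The measured $\theta_{13}$ and $m_2/m_3$ thus determine $\theta$, then $\theta'$, and finally two possible values of $\psi$. The atmospheric angle and the Jarlskog invariant $J=-\mathrm{Im}(U_{\mu3}U_{e3}^*U_{e1}U_{\mu1}^*)$ follow from Eq.~\eqref{eq:nu3},
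\begin{align}
\label{eq:t23}\sin^2\theta_{23}\cos^2\theta_{13}&=\tfrac13\left(2\cos^2\theta+P\sin^2\theta-\sqrt{2P}\,\sin2\theta\cos\psi\right),\\
J&=-\tfrac16(1-P)\sqrt{2P}\,\sin2\theta\sin\psi\,.
\end{align}
The invariant $J$ gives $\sin\delta_{CP}$, and $|U_{\mu1}|^2$ in Eq.~\eqref{eq:sumrule} gives $\cos\delta_{CP}$. Finally, the $\hat u$ component of $m_\nu\nu_3^*=m_3\nu_3$ yields $m_s|b|^2\sin\kappa\cos\theta'=m_3\sin\theta$. The effective mass in neutrinoless double beta decay is therefore
\begin{equation}
\label{eq:mee}m_{ee}=m_s|b_e|^2=(1-P)\,m_3\,\frac{\sin\theta\sin\kappa}{\cos\theta'}\,.
\end{equation}

As the three inputs we take the central values of~\cite{Bari},
\begin{equation}
\label{eq:inputs}\sin^2\theta_{13}=0.02218\,,\quad\Delta m^2_{21}=7.465\times10^{-5}\,{\rm eV}^2\,,\quad\Delta m^2_{31}=2.509\times10^{-3}\,{\rm eV}^2\,.
\end{equation}
Table~\ref{tab:pred} shows the results for the root $\psi<\psi_b$ of Eq.~\eqref{eq:psi}. The other root gives $\sin^2\theta_{23}\approx0.69$ in case I and $0.84$ in case II, and is excluded. With the normalisation of Eq.~\eqref{eq:cols}, the parameters in Eq.~\eqref{eq:mnu} are
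\begin{equation}
\begin{aligned}
\text{Case I:}&\quad m_a=13.07~{\rm meV},\quad m_s=5.123~{\rm meV},\quad\xi=-0.659\pi\,,\\
\text{Case II:}&\quad m_a=15.33~{\rm meV},\quad m_s=1.782~{\rm meV},\quad\xi=-0.707\pi\,.
\end{aligned}
\end{equation}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}\hline\hline
 & Case I & Case II & Fit of~\cite{Bari} & Fit of~\cite{Valencia}\\\hline
$\cos2\kappa$ & $-0.0023$ & $0.2742$ & & \\
$\psi_b$ & $68.65^\circ$ & $129.86^\circ$ & & \\
$\cos2\theta$ & $0.8617$ & $0.8608$ & & \\
$\cos2\theta'$ & $0.4279$ & $0.4309$ & & \\
$\psi$ & $36.58^\circ$ & $63.32^\circ$ & & \\\hline
$\sin^2\theta_{12}$ & $0.3054$ & $0.3032$ & $0.3047^{+0.0057}_{-0.0054}$ & $0.3033^{+0.0057}_{-0.0056}$\\
$\sin^2\theta_{23}$ & $0.489$ & $0.560$ & $0.491^{+0.047}_{-0.021}$ & $0.546^{+0.017}_{-0.024}$\\
$\delta_{CP}/\pi$ & $1.19$ & $1.32$ & $1.19^{+0.16}_{-0.13}$ & $1.08^{+0.12}_{-0.11}$\\
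$m_{ee}$ (meV) & $3.54$ & $3.00$ & & \\\hline\hline
\end{tabular}
\caption{\label{tab:pred}Intermediate quantities and predictions of the two $\Delta(150)$ models, evaluated from Eqs.~\eqref{eq:sumrule}--\eqref{eq:mee} with the inputs of Eq.~\eqref{eq:inputs}. The last two columns give the $1\sigma$ ranges of two global fits for normal ordering.}
\end{table}

In case I all three predicted mixing parameters are close to the best fit of~\cite{Bari}. In case II both predicted angles are within the $1\sigma$ ranges of~\cite{Valencia}, which prefers the upper octant, and $\delta_{CP}$ is within its $2\sigma$ range. For comparison, the three-parameter models of~\cite{DKLL} give $\sin^2\theta_{12}=0.318$ or $0.346$. A measurement of the octant will distinguish cases I and II.

The two examples were selected from many discrete possibilities with the data in view, so their agreement is not in itself statistical evidence for $\Delta(150)$. The sign of $\sin\delta_{CP}$ is one of these choices, since $b^*$ lies in the same orbit as $b$. We have not scanned all assignments or refitted the models of~\cite{Shang,Hao}.

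\section{\label{sec:sporadic}Fixed points for $A_4$, $A_5$ and $PSL(2,7)$}

It remains to derive the other rows of table~\ref{tab:main}. We use orthonormal coordinates $(X,Y,Z)$ in which the group contains the sign changes of two coordinates. In each of these groups all involutions are conjugate. So there is a point $\tau_*$ on the orbit of $i$ whose stabiliser acts projectively as $\diag(-1,-1,1)$. By section~\ref{sec:allweights}, every normalised form has $W(\tau_*)=(X,Y,0)^T$, and $DW(\tau_*)$ is along the $Z$ axis. Eq.~\eqref{eq:dual} then gives
\begin{equation}
\label{eq:dualpt}W^\vee(\tau_*)\propto(Y,-X,0)^T\,.
\end{equation}

We shall build new forms as homogeneous polynomial covariants of a known one. A covariant of degree $\ell$ has exponents at least $\ell\min e_j$, and its representation fixes them modulo 1. In each case below, the smallest exponents compatible with these two conditions satisfy Eq.~\eqref{eq:crit}, so the covariant is a normalised form.

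\subsection{$A_4$ and $A_5$}

These classes contain a real representation $\rho_R$ in which $T$ is a rotation by $2\pi d$. We have $d=\frac13$ for $A_4$, $d=\frac15$ for the $\mathbf3$ of $A_5$, and $d=\frac25$ for the $\mathbf3'$. By Eqs.~\eqref{eq:k0} and \eqref{eq:crit}, there is a normalised form $W$ in $\rho_R\otimes\chi^2$ with exponents $(\frac16-d,\frac16,\frac16+d)$. The singlet $W^TW$ has weight zero and is $O(q^{1/3})$, so it vanishes identically. Hence
\begin{equation}
\label{eq:null}W(\tau_*)\propto(1,\pm i,0)^T\,.
\end{equation}
The two signs are in the same orbit. This gives the first entry of the three corresponding rows.

We represent $A_4$ by the sign changes and the cyclic permutations of the coordinates. Conjugation by $\diag(1,\omega,\omega^2)$ preserves the former and multiplies the latter by cube roots of unity. This matrix and its square therefore map $W$ to the other two normalised forms of the class. Their values are $(1,i\omega,0)$ and $(1,i\omega^2,0)$.

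We represent the $\mathbf3$ of $A_5$ by the rotations of the icosahedron whose vertices $v$ are the cyclic permutations of $(0,\pm1,\pm\varphi)$. The $\mathbf3'$ is obtained by the substitution $\varphi\to-1/\varphi$, which we denote by a prime. Let $W$ be the form above for $d=\frac15$, whose smallest exponent is $-\frac1{30}$. The product over the six vertex axes is the invariant
\begin{equation}
I_6=(X^2-\varphi^2Y^2)(Y^2-\varphi^2Z^2)(Z^2-\varphi^2X^2)\,.
\end{equation}
The covariant $\nabla I_6(W)$ has degree 5 and lies in $\mathbf3\otimes\chi^{10}$. Its exponents are $(-\frac16,\frac1{30},\frac{19}{30})$, and its value at $(1,i,0)$ is
\begin{equation}
\nabla I_6\propto\left(\varphi+3,\,-i(2\varphi+3),\,0\right)^T.
\end{equation}
Its dual has exponents $(\frac12,\frac3{10},-\frac3{10})$ and is the third normalised form of this class. Eq.~\eqref{eq:dualpt} gives its value.

The covariant $V=\sum_v(v\cdot W)^3\,v'$ has degree 3 and lies in $\mathbf3'\otimes\chi^6$. Its exponents are $(-\frac1{10},\frac1{10},\frac12)$. Summing over the vertices at $(1,i,0)$, we find
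\begin{equation}
V\propto\left(4\varphi+3,\,i(3-\varphi),\,0\right)^T\propto(\varphi^4,i,0)^T\,.
\end{equation}
Its dual has exponents $(\frac{13}{30},\frac7{30},-\frac16)$ and value $(1,i\varphi^4,0)$. Together with Eq.~\eqref{eq:null} for $d=\frac25$, these are the three normalised forms of the class of $\mathbf3'$.

\subsection{$PSL(2,7)$}

Modular forms of level 7 were applied to leptons in~\cite{Level7}. Let $\mathbf3$ be the triplet in which $T$ has exponents $(1,2,4)/7$. In a suitable orthonormal basis it preserves Klein's quartic~\cite{Elkies},
\begin{equation}
\Phi_4=X^4+Y^4+Z^4+3\alpha(X^2Y^2+Y^2Z^2+Z^2X^2)\,,\qquad\alpha^2+\alpha+2=0\,,
\end{equation}
and contains all signed permutations of determinant one. The triplet $\bar{\mathbf3}$ has the complex conjugate matrices and preserves $\bar\Phi_4$, in which $\alpha$ is replaced by $\bar\alpha$.

There is a normalised form $W$ in $\mathbf3\otimes\chi^{-2}$ with exponents $(-1,5,17)/42$. The singlet $\Phi_4(W)$ has character $\chi^{-8}$, so its exponent is $\frac13$ modulo 1. This exponent is at least $-\frac4{42}$ and hence positive, so $\Phi_4(W)=0$. It follows that
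\begin{equation}
W(\tau_*)\propto(1,t,0)^T\,,\qquad t^4+3\alpha t^2+1=0\,.
\end{equation}
The four roots $\pm t^{\pm1}$ give vectors in the same orbit. The dual $W^\vee$ lies in $\bar{\mathbf3}\otimes\chi^{-6}$, has exponents $(15,9,-3)/42$, and takes the value $(t,-1,0)^T$.

The cubic covariant $\nabla\bar\Phi_4(W^\vee)$ lies in $\mathbf3\otimes\chi^{-18}$ and has exponents $(27,-9,3)/42$. It is the second normalised form, and its value is
\begin{equation}
\nabla\bar\Phi_4(t,-1,0)\propto\left(2t^3+3\bar\alpha t,\,-2-3\bar\alpha t^2,\,0\right)^T.
\end{equation}
For the third we use the Hessian determinant $\Phi_6$ of $\Phi_4$. The covariant $\nabla\Phi_6(W)$ has degree 5, lies in $\bar{\mathbf3}\otimes\chi^{-10}$ and has exponents $(1,-5,25)/42$. With $\beta=2-3\alpha$, the restrictions of the invariants to $Z=0$ are
\begin{equation}
\Phi_4=(X^2+Y^2)^2-\beta X^2Y^2\,,\qquad\Phi_6\propto(X^2+Y^2)^3-\tfrac12\alpha\beta X^2Y^2(X^2+Y^2)\,.
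\end{equation}
Differentiating $\Phi_6$ and then using $\Phi_4=0$, we obtain
\begin{equation}
\nabla\Phi_6(1,t,0)\propto\left(28t+\beta t^3,\,28t^2+\beta,\,0\right)^T,
\end{equation}
which is nonzero because $|\beta|^2=28$. Its dual has exponents $(13,19,-11)/42$ and is the third normalised form of the class of $\mathbf3$. Applying Eq.~\eqref{eq:dualpt} to the three forms gives the row of $\bar{\mathbf3}$. This completes table~\ref{tab:main}.

\section{\label{sec:concl}Conclusion}

We have determined the rigid fixed point alignments of holomorphic modular triplets for all finite modular groups and all integer weights. At $\omega$ and at the cusp they are eigenvectors of the stabiliser. At $i$ they are either the non-degenerate eigenvector of $S$ or the value of a form of lowest weight. Each class has three values of the latter kind, and table~\ref{tab:main} gives them all. No larger group or higher weight can add to this list.

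For the $\Delta(6n^2)$ series the exceptional alignment is $(2^s,1,1)$. It explains the number $1+\sqrt6$ found for $S_4$ and extends it to the dense family CSD$(1+\sqrt3\,2^{-s})$. The density also shows that the predictive power of the framework comes from restricting to small groups. The group $\Delta(150)$ gives two exactly solvable three-parameter models with $\sin^2\theta_{12}=0.305$ and $0.303$, one in each octant. They predict $m_1=0$ and the sum rules of Eq.~\eqref{eq:sumrule}, which JUNO and the long baseline experiments can test.

As in the earlier fixed point analyses, we have assumed that the three moduli take the required values. Stabilising them, and embedding the $\Delta(150)$ models in a construction with several modular symmetries, remain open problems.

\appendix
\section{\label{app}Group theory of the modular triplets}

We derive the list of classes used in section~\ref{sec:forms}; compare~\cite{Marks2,FM}. Two triplets with the same projective representation differ by a character, so it suffices to classify the projective representations. In these, $S$ has order 2 and $ST$ has order 3.

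Suppose first that the triplet is imprimitive, so that it permutes three independent lines. The permutation action is transitive, and hence $ST$ is a 3-cycle. If $S$ is diagonal, we can arrange that $S\propto\diag(-1,-1,1)$ and that $ST$ is proportional to a permutation matrix. This is the class of $A_4$.

Otherwise $S$ and $T$ act as different transpositions, which we label $(23)$ and $(12)$. Normalise $S_{11}=1$, so that $S^2=1$. Rescaling the third basis vector makes $S$ a permutation matrix, and rescaling the first makes $T_{12}=T_{21}$. The generators are now proportional to those of Eq.~\eqref{eq:sigma}, and $s$ is rational because the image is finite. Reversing the first basis vector shifts $s$ by 1, while Eq.~\eqref{eq:diag} shows that $s$ modulo 1 is an invariant. Integer $s$ gives the reducible permutation representation. For other $s$ the matrices in Eq.~\eqref{eq:diag} distinguish the three lines, so the representation is irreducible.

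To identify the group, multiply the first coordinate by $e^{i\pi s}$. Then $S$ is unchanged and
\begin{equation}
T\propto\begin{pmatrix}0&1&0\\e^{-2\pi is}&0&0\\0&0&1\end{pmatrix}.
\end{equation}
Both generators are monomial matrices whose nonzero entries are $n$-th roots of unity. By Eq.~\eqref{eq:diag} they generate all such matrices modulo scalars. This is the group $Z_n^2\rtimes S_3$ of order $6n^2$.

Suppose next that the triplet is primitive. By the classification of finite collineation groups~\cite{Blich}, its projective image is $A_5$, $A_6$, $PSL(2,7)$, or one of the Hessian groups of order 36, 72 and 216. The Hessian groups have quotients $Z_4$, $Q_8$ and $SL(2,3)$ respectively. None of these is generated by an element with square 1 and an element with cube 1. For the first two this is clear, and in $SL(2,3)$ the only involution is central.

The relations $S^2=(ST)^3=T^N=1$ define a group of order at most 24 for $N\le4$, and they define $A_5$ for $N=5$. This excludes $A_6$, whose elements have order at most 5. It also shows that $T$ has order 5 in $A_5$, where the generators are then unique up to automorphism, and order 7 in $PSL(2,7)$.

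Every nontrivial irreducible character of $PSL(2,7)$ vanishes on the elements of order 2, 3 or 7. The Frobenius class formula therefore counts $21\cdot56\cdot48/168=336$ pairs of elements of orders 2 and 3 whose product has order 7. The automorphism group has order 336 and acts freely on generating pairs, so the generators are again unique up to automorphism. Each of $A_5$ and $PSL(2,7)$ has exactly two three-dimensional irreducible projective representations, and these give the remaining four classes.

\end{document}
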